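\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\usepackage[left=1.2in,top=2cm,right=1.2in,bottom=2cm]{geometry}

\newcommand{\C}{\mathcal C}\newcommand{\D}{\mathcal D}\newcommand{\G}{\mathcal G}
\newcommand{\I}{\mathcal I}\newcommand{\J}{\mathcal J}\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}\newcommand{\V}{\mathcal V}\newcommand{\W}{\mathcal W}
\newcommand{\cP}{\mathcal P}\newcommand{\cS}{\mathcal S}
\newcommand{\bN}{\mathbb N}\newcommand{\bZ}{\mathbb Z}
\newcommand{\cof}{\mathrm{cof}}\newcommand{\inj}{\mathrm{inj}}
\newcommand{\Mod}{\mathrm{Mod}}\newcommand{\Map}{\mathrm{Map}}\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\sHom}{\underline{\mathrm{Hom}}}
\newcommand{\sSet}{\mathrm{sSet}}\newcommand{\Alg}{\mathrm{Alg}}\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\id}{\mathrm{id}}\newcommand{\op}{\mathrm{op}}
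\newcommand{\pp}{\mathbin{\square}}
\DeclareMathOperator*{\colim}{colim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\title{Finitely presented model structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which homotopy theories can be specified by finite data: a category defined by finitely many axioms, together with finitely many generating cofibrations and anodyne extensions between finitely presentable objects. They are exactly the $\infty$-categories that are defined by a recursive finite limit sketch and satisfy a finite form of Whitehead's theorem. All of them can be realized on a single finitely based variety of algebras. They include $KU$-modules and $T(n)$-local spectra, but neither spaces nor spectra. We also prove that the problem of deciding whether such finite data define a model structure is $\Pi^0_2$-complete.
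\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A model category, in the sense of Quillen \cite{Qui}, describes a homotopy theory through ordinary category theory. The description can be remarkably short. The canonical model structure on small categories is determined by the axioms of a category, three generating cofibrations and one generating trivial cofibration. Lack's model structure on $2$-categories \cite{Lac} has a description of the same kind, and so does the stable module category of a finite group over a finite field. In each case, a finite amount of algebra determines all mapping spaces and all of their coherences.

Passing from such a list of generators to a model structure is the task of a recognition theorem, such as those of Kan \cite[Theorem 2.1.19]{Hov}, Crans \cite{Cra} and Smith \cite{Bek}. Guetta--Moser--Sarazola--Verdugo \cite{GMSV} proved one for which very little has to be prescribed. Besides the generating cofibrations $\I$, one gives a set $\J$ of \emph{anodyne extensions}, which only needs to describe the fibrant objects and the fibrations between them; weak equivalences are only prescribed between fibrant objects. Their main example is a model structure on double categories whose sets $\I$ and $\J$ fit in two small tables. We say that a model category is \emph{finitely presented} if it can be described in this way: its underlying category is given by finitely many axioms, and $\I$ and $\J$ are finite sets of morphisms between finitely presentable objects.

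This raises two questions about the reach of such methods. Which homotopy theories can be obtained from finite data? And can a recognition theorem account for all the cases in which finite data define a model structure? We answer both.

The usual models for spaces and spectra have generators in every dimension, and the theories built from them inherit this feature. Since a homotopy theory has many models, this says nothing about whether a finite one exists. We find that there are exactly two obstructions. The first is computability: the homotopy theory must be the $\infty$-category of models of a finite limit sketch that can be listed by an algorithm. The second is homotopical. Say that an $\infty$-category has the \emph{finite Whitehead property} if there are finitely many compact objects $G$ such that a morphism $f$ is invertible as soon as the maps $\Map(G,f)$ induce equivalences of fundamental groupoids. The following is Theorem~\ref{thm:main}.

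\begin{theoremA}\label{thmA}
An $\infty$-category is presented by a finitely presented model category if and only if it has a recursive sketch and the finite Whitehead property.

Moreover, there is one variety of algebras $\V$, with one sort, finitely many operations and finitely many identities, on which all of these $\infty$-categories are presented. The model structures on $\V$ can be chosen to have all objects fibrant, and finite sets of generating cofibrations and generating trivial cofibrations between finitely presented algebras.
\end{theoremA}

Both conditions can be checked without finding a finite model, and we do so in Section~\ref{sec:app}. Spaces, spectra, $(\infty,n)$-categories and derived categories of nonzero rings have no finitely presented model. Homotopy $n$-types and weak $n$-categories have one for each $n$. More surprisingly, so do $KU$-modules and $T(n)$-local spectra, for every prime and every height $n\geq 1$. Thus each positive layer of telescopic homotopy theory is determined by finitely many identities and finitely many maps of finitely presented algebras. In fact, we determine exactly which subquotients of the filtration of spectra by chromatic type have this property.

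We now turn to the second question. The transfer theorem \cite[Theorem 3.5]{GMSV} has two hypotheses: trivial fibrations must be weak equivalences, and fibrant objects must have path objects. In the example of double categories it is the first that takes most of the work, and one might hope to replace it with a condition that admits a finite certificate. Theorem~\ref{thm:rec} rules this out.

\begin{theoremA}\label{thmB}
The problem of deciding whether finite sets $\I$ and $\J$ present a model structure on a finitely axiomatized category is $\Pi^0_2$-complete. It remains $\Pi^0_2$-hard for right-transferred, and for fibrantly-transferred, model structures on the fixed variety $\V$, even when path objects are known to exist.
\end{theoremA}

So the existence of a finitely presented model structure, a priori a statement about a proper class of morphisms, is always equivalent to an arithmetic statement of the form $\forall\exists$ with decidable matrix, and every such statement occurs. In particular, the data that define a model structure cannot be recursively enumerated. Any recognition theorem whose hypotheses have finite, mechanically checkable certificates must miss some of them.

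Theorem~\ref{thmA} can be compared with Dugger's theorem that combinatorial model categories have small presentations \cite{Dug}, and with Rosick\'y's description of compactly generated homotopy theories by finite homotopy limit theories \cite{Ros}. Neither result bounds the amount of data involved. The idea of trading recursive presentations for finite ones with auxiliary symbols goes back to Kleene \cite{Kle} and Craig--Vaught \cite{CV} in logic, Higman \cite{Hig} in group theory, and Bergstra--Tucker \cite{BT} in universal algebra. In our setting, the auxiliary symbols create many unintended algebras, and the model category axioms must hold for these as well; this is what Section~\ref{sec:variety} achieves. We also rely on Nikolaus's algebraically fibrant objects \cite{Nik}. The closest precedent we know for Theorem~\ref{thmB} is due to Droz--Zakharevich \cite{DZ}, who show that extending a class of weak equivalences to a model structure is not a first-order property.

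The variety $\V$ is designed for the proof and not for computations. We do not determine which homotopy theories have finite presentations on a given classical category, such as graphs or double categories.

\section{Finitely presented homotopy theories}\label{sec:fp}

In this section we introduce the notions needed to state the main theorem, and prove that its two conditions are necessary.

\begin{notation}
We write r.e.\ for recursively enumerable, and call an object \emph{finite} if it is finitely presentable. For a set of morphisms $\I$, the class $\inj(\I)$ consists of the morphisms with the right lifting property against $\I$, and $\cof(\I)$ of those with the left lifting property against $\inj(\I)$. Pushout-products are denoted by $\pp$. The $\infty$-category presented by a model category $\M$ is $\M_\infty$, and $\cS$ is the $\infty$-category of spaces.
\end{notation}

A \emph{limit theory} $T$ consists of a many-sorted finitary signature and a set of axioms
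\[ \forall \bar x\,\bigl(\varphi(\bar x)\Rightarrow \exists!\,\bar y\ \psi(\bar x,\bar y)\bigr), \]
where $\varphi$ and $\psi$ are finite conjunctions of atomic formulas and the tuples may be empty. The categories $\Mod(T)$ of models and homomorphisms are precisely the locally finitely presentable categories \cite[Theorem 5.9]{AR}.

\begin{defn}
The category $\Mod(T)$ is \emph{finitely axiomatized} if the signature and the set of axioms of $T$ are finite, and \emph{recursively axiomatized} if they are r.e. It is a \emph{finitely based variety} if $T$ consists of one sort, finitely many operations and finitely many identities.
\end{defn}

For instance, categories, $2$-categories and double categories are finitely axiomatized.

\begin{rem}\label{rem:names}
The finite objects of $\Mod(T)$ form the opposite of the syntactic category of $T$; see \cite[D1.4, D2.4]{Joh}. A finite object is named by a conjunction of atomic formulas, whose set of solutions it represents. A morphism is named by an existentially quantified conjunction of atomic formulas that provably defines a function between sets of solutions. When $T$ is r.e., the names are r.e., composites and finite colimits are computable on names, and equality of the morphisms with two given names is an r.e.\ relation. All statements about computability refer to these names.
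\end{rem}

\begin{defn}\label{def:pres}
Let $\M$ be a combinatorial model category with underlying category $\Mod(T)$. A \emph{finitary presentation} of $\M$ is a pair $(\I,\J)$ of sets of morphisms between finite objects such that
\begin{enumerate}[label=(\roman*)]
\item the cofibrations are $\cof(\I)$,
\item the morphisms in $\J$ are trivial cofibrations, and every morphism in $\inj(\J)$ with fibrant codomain is a fibration.
\end{enumerate}
We say that $\M$ is \emph{finitely presented} if $T$, $\I$ and $\J$ are finite, and \emph{recursively presented} if they are r.e.
\end{defn}

We do not ask that $\J$ generate the trivial cofibrations. This is the generality of \cite[Theorem 2.8]{GMSV}, and also that of almost finitely generated model categories \cite[\S 4]{HovSp}. We now describe the two conditions on the side of $\infty$-categories.

\begin{defn}
A \emph{sketch} is a simplicial set $K$ with a set of cones $P^{\triangleleft}\to K$, where each $P$ is a finite simplicial set. Its $\infty$-category of \emph{models} is the full subcategory of $\mathrm{Fun}(K,\cS)$ on the functors that send these cones to limit cones.

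The sketch is \emph{recursive} if the simplices of $K$ have an r.e.\ set of names on which dimensions and simplicial operators are computable and equality is r.e., and if the set of cones is r.e. An $\infty$-category \emph{has a recursive sketch} if it is equivalent to the $\infty$-category of models of one.
\end{defn}

\begin{defn}
A compactly generated $\infty$-category has the \emph{finite Whitehead property} if there are compact objects $G_1,\dots,G_r$, called \emph{test objects}, such that a morphism $f$ is invertible whenever each $\Map(G_i,f)$ induces an equivalence of fundamental groupoids.
\end{defn}

We can now state the main theorem, whose proof occupies this section and the next.

\begin{theorem}\label{thm:main}
There is a finitely based variety $\V$ such that the following are equivalent for every $\infty$-category $\C$.
\begin{enumerate}[label=(\arabic*)]
\item\label{m1} $\C$ is presented by a finitely presented model category.
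\item\label{m2} $\C$ has a recursive sketch and the finite Whitehead property.
\item\label{m3} $\C$ is presented by a model structure on $\V$ in which every object is fibrant, and whose cofibrations and trivial cofibrations are generated by finite sets of morphisms between finite objects.
\end{enumerate}
\end{theorem}

Clearly \ref{m3} implies \ref{m1}. To show that \ref{m1} implies \ref{m2}, we use the following consequence of the fat small object argument \cite[Corollary 4.13, Lemma 4.18]{MRV}.

\begin{lem}[Makkai--Rosick\'y--Vok\v{r}\'inek]\label{lem:fat}
Let $\I$ be a set of morphisms between finite objects in a locally finitely presentable category. Every relative $\I$-cell complex with finite domain $A$ is a filtered colimit, under $A$, of finite relative $\I$-cell complexes. A morphism between finite objects is in $\cof(\I)$ if and only if it is a retract of a finite relative $\I$-cell complex with the same domain.
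\end{lem}

In particular, if the theory and $\I$ are r.e., then so is the set of morphisms between finite objects that lie in $\cof(\I)$.

\subsection{The finite Whitehead property}

We begin by identifying the compact objects. The argument is standard; compare \cite{RR}.

\begin{lem}\label{lem:compact}
Suppose that $\M$ has a finitary presentation. Then the finite cofibrant objects are compact in $\M_\infty$, and every object of $\M_\infty$ is a filtered colimit of them. In particular, every compact object is a retract of one of them.
\end{lem}

\begin{proof}
Trivial fibrations are closed under filtered colimits, since they are defined by lifting against morphisms between finite objects. Applying this to a projective cofibrant replacement of a filtered diagram shows that filtered colimits in $\M$ are homotopy colimits. By Lemma~\ref{lem:fat}, every object of $\M_\infty$ is then a filtered colimit of finite $\I$-cell complexes.

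Let $A$ be finite and cofibrant. Compactness can be tested on diagrams indexed by directed posets, and these lift to diagrams $(X_\alpha)$ of fibrant objects of $\M$ by \cite[Proposition 1.3.4.25]{HA}. Choose simplicial resolutions $X_{\alpha,\bullet}$ functorially. Fibrations between fibrant objects are detected by $\J$, and matching objects are finite limits, so $\colim X_{\alpha,\bullet}$ is Reedy fibrant. It is therefore a simplicial resolution of $\colim X_\alpha$. The isomorphism $\Hom(A,\colim X_{\alpha,\bullet})\cong\colim\Hom(A,X_{\alpha,\bullet})$ shows that $A$ is compact.
\end{proof}

The domains of the generating cofibrations need not be cofibrant, so we cannot simply use them as test objects. We get around this with the compactness theorem of first-order logic.

\begin{prop}\label{prop:whitehead}
If $\M$ has a finitary presentation $(\I,\J)$ with $\I$ finite, then $\M_\infty$ has the finite Whitehead property.
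\end{prop}

\begin{proof}
Let $\K$ be a set of representatives for the cofibrations between finite cofibrant objects. We first show that a fibration $p\colon X\to Y$ in $\inj(\K)$ is trivial. Choose a trivial fibration $q\colon X'\to X$ from an $\I$-cell complex, and write $pq=rj$, with $j\colon X'\to Y'$ a relative $\I$-cell complex and $r$ a trivial fibration. By Lemma~\ref{lem:fat}, each attaching map of $j$ factors through a finite $\I$-cell complex. Hence $j$ is a transfinite composite of pushouts of morphisms in $\K$, and there is $h\colon Y'\to X$ with $hj=q$ and $ph=r$. By $2$-out-of-$6$, $p$ is a weak equivalence.

Now view a homomorphism $p\colon X\to Y$ of $T$-models as a first-order structure. By Remark~\ref{rem:names}, a lifting property of $p$, or of $Y\to 1$, against a morphism between finite objects is a first-order sentence. We have shown that the sentences expressing
\[ (Y\to 1)\in\inj(\J),\qquad p\in\inj(\J),\qquad p\in\inj(\K) \]
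imply $p\in\inj(\I)$. As $\I$ is finite, this conclusion is a single sentence. By the compactness theorem, the implication still holds with $\K$ replaced by a finite subset $\K_0$.

We take as test objects the domains and codomains of the morphisms in $\K_0$; they are compact by Lemma~\ref{lem:compact}. Consider a morphism of $\M_\infty$ that passes the tests, and represent it by a fibration $p\colon X\to Y$ between fibrant objects. Let $A\to B$ be in $\K_0$, and extend it to a Reedy cofibration $A^\bullet\to B^\bullet$ of cosimplicial resolutions with $A^0=A$ and $B^0=B$. By \cite[Chapter 16]{Hir}, the map
\[ \gamma\colon \Hom(B^\bullet,X)\to Q=\Hom(A^\bullet,X)\times_{\Hom(A^\bullet,Y)}\Hom(B^\bullet,Y) \]
is a Kan fibration, and $Q$ is a homotopy pullback of mapping spaces. The homotopy fibers of $\Map(A,p)$ are connected, so $Q\to\Hom(B^\bullet,Y)$ is bijective on $\pi_0$. Since $\Map(B,p)$ is surjective on $\pi_0$, so is $\gamma$. Being a Kan fibration, $\gamma$ is then surjective on vertices, which says that $p$ lifts against $A\to B$. Thus $p\in\inj(\K_0)$, and $p$ is a trivial fibration.
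\end{proof}

\subsection{Recursive sketches}

The next result is slightly more general than we need here; the extra generality is used in Section~\ref{sec:app}. Finite objects of $\M$ need not have finite cylinders, and so we pass to simplicial objects, following Rezk--Schwede--Shipley \cite{RSS}.

\begin{prop}\label{prop:sketch}
Let $\M$ be a recursively presented model category and $\G$ an r.e.\ set of finite cofibrant objects. Then the full subcategory of $\M_\infty$ generated by $\G$ under colimits has a recursive sketch. In particular, $\M_\infty$ has a recursive sketch.
\end{prop}

\begin{proof}
The category $s\M$ of simplicial objects is recursively axiomatized. It is tensored and cotensored over simplicial sets, with $(A\otimes P)_n=\coprod_{P_n}A_n$, and we write $\sHom$ for its simplicial homs. Tensors of finite objects with finite simplicial sets are finite and computable. The Reedy model structure on $s\M$ presents $\mathrm{Fun}(\Delta^\op,\M_\infty)$, and taking colimits gives a functor $|-|\colon s\M\to\M_\infty$. Regard objects of $\M$ as constant simplicial objects, let $\partial$ and $\Lambda$ be the sets of boundary and horn inclusions, and put
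\[ \I'=\I\pp\partial,\qquad \J'=(\J\pp\partial)\cup(\I\pp\Lambda). \]
The Reedy cofibrations are $\cof(\I')$, and they contain $\J'$.

\emph{Step 1: mapping spaces.} By induction on the degree and Definition~\ref{def:pres}(ii), an object $X$ is $(\J\pp\partial)$-injective if and only if it is Reedy fibrant. A Reedy fibrant object is $(\I\pp\Lambda)$-injective if and only if its structure maps are weak equivalences; see \cite[\S 5.4]{Hov}. So the $\J'$-injective objects are the simplicial resolutions. Let $X$ be one. Associativity of pushout-products shows that $\sHom(-,X)$ sends $\cof(\I')$ to Kan fibrations and $\cof(\J')$ to trivial Kan fibrations.

It follows that the vertex maps $X^{\Delta^n}\to X$ are Reedy trivial fibrations. The maps $X^{\Delta^n}\to X^{\partial\Delta^n}$ are Reedy fibrations, because the pushout-product of a trivial cofibration of $\M$ with a monomorphism of simplicial sets is a Reedy trivial cofibration. Thus $X^{\Delta^\bullet}$ is a simplicial resolution of $X$ in $s\M$. Since $X$ is homotopically constant, we get
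\[ \sHom(A,X)\simeq\Map(|A|,|X|) \]
for every Reedy cofibrant $A$. Every object of $\M_\infty$ has the form $|X|$, so $|-|$ inverts the morphisms in $\cof(\J')$ with Reedy cofibrant domain.

Let $\D_0$ be the category of finite Reedy cofibrant objects. Call a morphism of $\D_0$ a weak equivalence if $|-|$ inverts it. Given $B\in\D_0$, choose a relative $\J'$-cell complex from $B$ to a $\J'$-injective object, and write it as a filtered colimit of finite ones $j_\alpha\colon B\to B_\alpha$. For $A\in\D_0$ we obtain a bijection
\begin{equation}\label{eq:fractions}
\colim_\alpha\pi_0\sHom(A,B_\alpha)\xrightarrow{\ \cong\ }\pi_0\Map(|A|,|B|),\qquad g\mapsto |j_\alpha|^{-1}|g|.
\end{equation}

\emph{Step 2: enumerability.} A morphism $w\colon A\to B$ of $\D_0$ is a weak equivalence if and only if there are $g\colon B\to A'$ and $h\colon A'\to B'$ in $\D_0$ such that $gw$ and $hg$ are each joined to a finite relative $\J'$-cell complex by a zigzag of simplicial homotopies. Indeed, this is sufficient by $2$-out-of-$6$. It is necessary by \eqref{eq:fractions}, applied first to the inverse of $|w|$ and then to the inverse of $|g|$. Hence the weak equivalences of $\D_0$ are r.e. So are its objects and cofibrations, by Lemma~\ref{lem:fat}.

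Let $\D$ be the smallest full subcategory of $\D_0$ that contains $\G$ and the initial object, is closed under pushouts along cofibrations, and contains both ends of a weak equivalence whenever it contains one. Its objects are again r.e.

\emph{Step 3: the localization of $\D$.} The functor $|-|$ preserves the initial object and sends pushouts along cofibrations in $\D$ to pushouts. Mapping cylinders factor each morphism of $\D$ as a cofibration followed by a weak equivalence. So $\D$ is a category of cofibrant objects. By the duals of \cite[Propositions 7.5.6 and 7.5.11]{Cis}, its localization $\D_\infty$ has finite colimits. Moreover, right exact functors out of $\D_\infty$ correspond to functors out of $\D$ that invert weak equivalences and preserve the initial object and pushouts along cofibrations. In particular, we get a right exact functor $\D_\infty\to\M_\infty$.

This functor is full on homotopy categories by \eqref{eq:fractions}. To see that it is faithful, fix $B\in\D$. Through \eqref{eq:fractions}, the assignment $g\mapsto j_\alpha^{-1}g$ defines a natural transformation from $\pi_0\Map(|-|,|B|)$ to $\pi_0\Map_{\D_\infty}(-,B)$. It sends $\id_{|B|}$ to $\id_B$, so by the Yoneda lemma it is a retraction of the map induced by $|-|$.

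By fullness, every span in the essential image lifts to $\D_\infty$ up to equivalence. The essential image is therefore the closure of $\G$ under finite colimits. A right exact functor between finitely cocomplete $\infty$-categories that is an equivalence on homotopy categories is an equivalence \cite[Theorem 7.6.10]{Cis}, so $\D_\infty$ is equivalent to this closure. Its objects are compact by Lemma~\ref{lem:compact}. By \cite[Propositions 5.3.5.11 and 5.5.1.9]{HTT}, $\Ind(\D_\infty)$ is the subcategory generated by $\G$ under colimits.

Finally, $\Ind(\D_\infty)$ consists of the left exact functors $\D_\infty^\op\to\cS$. These are the models of the sketch on the nerve of $\D^\op$ whose cones are given by the initial object, the weak equivalences, and the pushout squares along cofibrations. This sketch is recursive by Step 2. For the last assertion, let $\G$ consist of all finite cofibrant objects.
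\end{proof}

\section{Transferring model structures to a universal variety}\label{sec:variety}

To construct finitely presented models we must reduce both the number of axioms and the number of generators. We begin with the axioms. The property of an adjunction that will allow us to transfer model structures is the following.

\begin{defn}
A functor $R$ \emph{lifts factorizations} if, whenever $Rf$ is not invertible, every factorization $Rf=pi$ with $i$ a monomorphism is isomorphic to the image of a factorization of $f$.
\end{defn}

\begin{theorem}\label{thm:variety}
There is a finitely based variety $\V$ such that every recursively axiomatized category $\M$ admits an adjunction
\[ L\colon\M\rightleftarrows\V\colon R \]
in which $L$ is fully faithful, and $R$ preserves filtered colimits and lifts factorizations. For a finite object $A$, a finite presentation of $LA$ can be computed from a name of $A$ and a program enumerating the theory of $\M$.
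\end{theorem}

We first replace a recursive theory by a finite one, and then a finite theory by identities. An \emph{embedding} of structures is an injective homomorphism that reflects all relations.

\subsection{From recursive theories to finite theories}

The idea is to add a sort of numerical codes for the axioms. A model of the resulting theory may contain codes that are not numerals, and these must not constrain its standard part. We therefore let the axiom with code $k$ apply only to elements that have been marked for $k$.

\begin{lem}\label{lem:codes}
Let $\M$ be recursively axiomatized. There are a finite limit theory $T$ and an adjunction $L\colon\M\rightleftarrows\Mod(T)\colon R$ such that $L$ is fully faithful, and $R$ preserves filtered colimits and lifts factorizations. The first factor of each lift can be chosen to be an embedding.
\end{lem}

\begin{proof}
\emph{A normal form.} The category $\M$ is equivalent to the category of finite limit preserving functors from its syntactic category to sets. Enumerate the names of the objects and of the morphisms of the syntactic category by $\bN$. A nonempty r.e.\ set is the range of a primitive recursive function, so we may assume that the source and target functions $s,t\colon\bN\to\bN$ are primitive recursive. An object of $\M$ is then a family of sets $X_n$ and relations $E_e\subseteq X_{s(e)}\times X_{t(e)}$ subject to five requirements:
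\begin{itemize}
\item each $E_e$ is the graph of a function,
\item names of identities go to identities,
\item commutative triangles go to commutative triangles,
\item the terminal object goes to a singleton,
\item pullback squares go to pullback squares.
\end{itemize}
Morphisms of $\M$ are families of functions that preserve the relations.

Each requirement says that certain tuples of sets and relations satisfy a fixed finite limit theory, and the indices of these tuples form a nonempty r.e.\ set. Let $\Theta$ be the disjoint union of the five theories. We obtain primitive recursive functions $\alpha_a$, one for each sort $a$ of $\Theta$, and $\beta_b$, one for each relation symbol $b$, with the following property: a family $(X_n,E_e)$ is an object of $\M$ if and only if $(X_{\alpha_a(k)},E_{\beta_b(k)})$ is a model of $\Theta$ for every $k\in\bN$.

\emph{The finite theory.} The theory $T$ has two sorts $N$ and $X$, a function $c\colon X\to N$, and relations $E\subseteq N\times X\times X$ and $M\subseteq N\times X$. On $N$ it has symbols for $0$, the successor $S$, the functions $s,t,\alpha_a,\beta_b$, and the finitely many functions used in their primitive recursive definitions. The axioms are as follows.
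\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} The defining equations of these functions hold, and $S$ is injective.
\item\label{T2} If $Sk=0$, then both sorts are singletons and both relations hold.
\item\label{T3} $E(e,x,y)$ implies $c(x)=s(e)$ and $c(y)=t(e)$.
\item\label{T4} $M(0,x)$ holds, and $M(k,x)$ implies $M(Sk,x)$.
\item\label{T5} For every $k\in N$, the sets $\{x\mid M(k,x),\ c(x)=\alpha_a(k)\}$, with the restrictions of the relations $E(\beta_b(k),-,-)$, form a model of $\Theta$.
\end{enumerate}
These are finitely many limit axioms; for \ref{T5}, one relativizes all quantifiers in the axioms of $\Theta$ to the indicated sets.

Write $\underline n=S^n0$. For a model $(N,X)$ of $T$, let $R(N,X)$ be the family with $X_n=c^{-1}(\underline n)$ and $E_e=E(\underline e,-,-)$. By \ref{T1} the function symbols take their intended values on numerals, and by \ref{T4} the relation $M(\underline k,x)$ always holds. So this family is in $\M$ by \ref{T3} and \ref{T5}. The functor $R$ preserves filtered colimits, as it is defined by finite limits of underlying sets and relations.

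For $Y\in\M$, let $LY=(\bN,\coprod_nY_n)$, with the evident $c$ and $E$ and with $M$ always true. Homomorphisms $LY\to(N,X)$ are the same as morphisms $Y\to R(N,X)$, and $RLY=Y$. Hence $L$ is a fully faithful left adjoint of $R$.

\emph{Lifting factorizations.} Let $f\colon(N,X)\to(N',Z)$ be such that $Rf$ is not invertible. The numerals in $N$ are distinct. Otherwise, \ref{T1} would give an equation $Sk=0$ in $N$ and hence in $N'$, and both models would be terminal by \ref{T2}.

Let $R(N,X)\to Y\to R(N',Z)$ be a factorization of $Rf$ whose first map is monic. We may assume that $X_n\subseteq Y_n$. Since the relations are graphs of functions, those of $Y$ restrict to those of $R(N,X)$. Put
\[ X'=X\sqcup\coprod_n(Y_n\smallsetminus X_n), \]
with $c=\underline n$ on $Y_n$. Extend $E$ by the triples $(\underline e,y,y')$ such that $E_e(y,y')$ holds in $Y$. Extend $M$ by all pairs $(\underline k,x)$ with $k\in\bN$ and $x\in X'$. Neither extension adds a relation among old elements, so $(N,X)\to(N,X')$ is an embedding.

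The structure $(N,X')$ clearly satisfies \ref{T1}--\ref{T4}. Since the numerals are distinct, its part indexed by numerals is $Y$, which gives \ref{T5} when $k$ is a numeral. If $k$ is not a numeral, then no new element satisfies $M(k,-)$. The structure appearing in \ref{T5} is then the same as for $(N,X)$, so it is a model of $\Theta$. Thus $(N,X')$ is a model of $T$. The morphisms $f$ and $Y\to R(N',Z)$ combine to a map $(N,X')\to(N',Z)$, which preserves $E$ by construction and $M$ by \ref{T4}. This is the required lift.
\end{proof}

\subsection{From finite theories to identities}

Replacing function symbols by their graphs changes neither the category of models nor the embeddings. We may therefore assume that the signature is relational.

\begin{lem}\label{lem:identities}
Let $T$ be a finite limit theory in a relational signature. There are a finitely based variety $\V$ and an adjunction $L\colon\Mod(T)\rightleftarrows\V\colon R$ such that $L$ is fully faithful, $R$ preserves filtered colimits, and every factorization of a morphism $Rf$ whose first factor is an embedding lifts to a factorization of $f$.
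\end{lem}

\begin{proof}
\emph{The variety.} We start with the following \emph{basic} operations: a constant $\top$, a unary operation $[a]$ for each sort $a$, an operation $[P]$ for each relation symbol $P$, and a tuple of operations $\bar w(\bar x)$ for each axiom $\forall\bar x(\varphi\Rightarrow\exists!\,\bar y\,\psi)$. An algebra $Z$ determines a structure $RZ$. Its sort $a$ is $\{z\mid[a](z)=\top\}$, and $P$ holds on a tuple $\bar z$ of the correct sorts when $[P](\bar z)=\top$.

The condition that $RZ$ is a model of $T$, with unique witnesses given by the operations $\bar w$, is expressed by finitely many implications between equations of terms,
\begin{equation}\label{eq:quasi}
\bar t(\bar x)=\bar t'(\bar x)\ \Rightarrow\ r(\bar x)=r'(\bar x).
\end{equation}
For each of them we add an operation $h$ and the two identities
\begin{equation}\label{eq:h}
h(\bar u,\bar u,\bar x)=r(\bar x),\qquad h(\bar t(\bar x),\bar t'(\bar x),\bar x)=r'(\bar x).
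\end{equation}
Let $\V$ be the variety they define. Since \eqref{eq:h} implies \eqref{eq:quasi}, we get a functor $R\colon\V\to\Mod(T)$. It preserves limits and filtered colimits, and so it has a left adjoint $L$.

\emph{Lifting factorizations.} Let $f\colon X\to Z$ be in $\V$, and let $RX\subseteq Y\to RZ$ be a factorization of $Rf$ through an embedding. Put
\[ X'=X\ \sqcup\ \coprod_a\bigl(Y_a\smallsetminus(RX)_a\bigr)\ \sqcup\ Z, \]
and let $\pi\colon X'\to Z$ be the evident function. Each $Y_a$ is a subset of $X'$ that meets $X$ in $(RX)_a$. We interpret $\top$ as in $X$. The value of any other basic operation $\omega$ on a tuple $\bar x$ is given by the first of the following rules that applies.
\begin{enumerate}[label=(\roman*)]
\item If $\bar x$ lies in $X$, take the value in $X$.
\item If $\omega=[a]$ and $\bar x\in Y_a$, or if $\omega=[P]$ and $P(\bar x)$ holds in $Y$, take $\top$. If $\omega$ is a component of $\bar w$, and $\bar x$ is a tuple of $Y$ satisfying the premise $\varphi$ of the axiom, take that component of the witness in $Y$.
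\item Take $\omega(\pi\bar x)$, in the last summand of $X'$.
\end{enumerate}
Under each rule, $\pi$ commutes with $\omega$. Rule (iii) never returns $\top$. Since $RX\to Y$ is an embedding and witnesses are unique, rule (i) agrees with rule (ii) whenever both apply. Hence $RX'=Y$, with witnesses given by the $\bar w$, and so $X'$ satisfies the implications \eqref{eq:quasi}.

It remains to define each $h$. On tuples of the two forms appearing in \eqref{eq:h}, use the values prescribed there; they agree on the overlap by \eqref{eq:quasi}. On tuples from $X$, use the value in $X$, which is consistent with the previous prescription because $X\in\V$. On all other tuples use rule (iii). Then $X'\in\V$, and $X\to X'\to Z$ are homomorphisms lifting the given factorization.

\emph{Full faithfulness.} The same construction applies to an arbitrary morphism $Y\to RZ$, if we replace the summand $X$ by $\{\top\}$ and $RX$ by the empty structure, and omit the rules that refer to $X$. It yields $\pi\colon X'\to Z$ in $\V$ such that $RX'=Y$ and $R\pi$ is the given morphism. Apply this to the unit $\eta\colon Y\to RLY$, and let $g\colon LY\to X'$ be adjoint to $\id_Y$. Then $Rg\circ\eta=\id$. Hence $R(\pi g)\circ\eta=\eta$, which gives $\pi g=\id$ and therefore $\eta\circ Rg=\id$. So $\eta$ is invertible.
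\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:variety}]
Every program enumerates a limit theory, once ill-formed outputs are discarded. Let $\M_e$ be the category of models for the $e$-th program. The disjoint union of these theories is r.e., and its category of models is $\prod_e\M_e$. Applying Lemmas~\ref{lem:codes} and~\ref{lem:identities} to it, we get a finitely based variety $\V$ and right adjoints
\[ \V\to\Mod(T)\to\textstyle\prod_e\M_e\to\M_e. \]
The last of these has a fully faithful left adjoint, which puts initial objects in the other coordinates. It lifts a factorization by using $(\id,f)$ in the other coordinates, and this keeps the first factor monic. So the composite $R$ has the required properties.

A finite object $A$ of $\M_e$ gives a finite object of the product, whose number $n$ can be computed. Then $\Hom(LA,Z)$ is the set $c^{-1}(\underline n)$ in the model of $T$ determined by $Z$. The numeral $\underline n$ is the value of a closed term of $\V$ computable from $n$. So this set is defined by finitely many explicit equations in one variable, and they present $LA$.
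\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

It remains to reduce the number of generators. For this it is useful to have all objects fibrant, since weak equivalences are then described by lifting properties up to homotopy; compare Isaev \cite{Isa}. We use the following result from \cite[\S2]{Nik}.

\begin{theorem}[Nikolaus]\label{thm:nik}
Let $\M$ be a cofibrantly generated model category whose trivial cofibrations are monic. Let $\J$ be a family of trivial cofibrations with finite domains, such that the fibrant objects are the $\J$-injective ones. Let $\Alg$ be the category of objects equipped with a chosen solution to each extension problem along $\J$, and of morphisms preserving these choices. Then the forgetful functor $U\colon\Alg\to\M$ preserves filtered colimits, and creates the weak equivalences and fibrations of a model structure. It has a left adjoint $F$, and the unit is an objectwise weak equivalence.
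\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\V$ be the variety of Theorem~\ref{thm:variety}. Propositions~\ref{prop:whitehead} and~\ref{prop:sketch} show that \ref{m1} implies \ref{m2}, so it remains to prove that \ref{m2} implies \ref{m3}. Let $K$ be a recursive sketch for $\C$.

\emph{Step 1: a recursive model.} Let $\M$ be the left Bousfield localization of the covariant model structure on $\sSet_{/K}$ at the inclusions $P\to P^\triangleleft$ given by the cones. It is a simplicial model category whose cofibrations are the monomorphisms. By straightening, and the description of limits of spaces as spaces of sections \cite[\S2.2.1, \S3.3.3]{HTT}, it presents $\C$. Let $\J$ consist of the left horn inclusions over $K$ and the maps $(P\to P^\triangleleft)\pp(\partial\Delta^n\to\Delta^n)$. Together with the boundary inclusions over $K$, this gives a finitary presentation of $\M$, by \cite[Corollary 2.2.3.14]{HTT} and \cite[Propositions 3.3.16 and 4.2.4]{Hir}.

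The category $\M$ is recursively axiomatized. We take a sort for each name $\sigma$ of a simplex, an operation for each triple $(\sigma,\theta,\tau)$ with $\theta$ a simplicial operator and $\theta^*\sigma=\tau$, and the equations expressing functoriality. The family $\J$ is r.e. The category $\Alg$ of Theorem~\ref{thm:nik} is then also recursively axiomatized. Indeed, for each $A\to B$ in $\J$ we add a relation symbol on maps out of $B$, and the axiom that every map out of $A$ has a unique extension satisfying it.

\emph{Step 2: weak equivalences in $\V$.} Apply Theorem~\ref{thm:variety} to $\Alg$, and consider the composite adjunction
\[ LF\colon\M\rightleftarrows\V\colon UR. \]
Its right adjoint preserves filtered colimits and takes fibrant values. Let $\W$ be the class of morphisms that $UR$ sends to weak equivalences. Since $L$ is fully faithful, the unit is an objectwise weak equivalence. It follows that $LF$ sends weak equivalences into $\W$, and the triangle identity shows that the counit lies in $\W$. So the $\infty$-categorical localization of $\V$ at $\W$ is $\M_\infty\simeq\C$.

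We claim that every $f$ in $\V$ factors as $pi$, with $i\in\W$ and $URp$ a fibration. If $Rf$ is invertible, take $i=\id$. Otherwise, factor $Rf$ in $\Alg$ as a trivial cofibration followed by a fibration. The first factor has a retraction, because its domain is fibrant. It is therefore monic, and the factorization lifts to $\V$.

\emph{Step 3: the finite sets of generators.} Let $G_1,\dots,G_r$ be test objects for $\C$. A test object can be replaced by any compact object of which it is a retract. By Lemma~\ref{lem:compact}, we may thus assume that they are finite objects of $\M$. The functors
\[ \Phi_i=\sHom(G_i,UR-)\colon\V\to\sSet \]
take values in Kan complexes and compute the mapping spaces out of the $G_i$. Their left adjoints $\Psi_i=LF(G_i\otimes-)$ preserve finite objects. Define the finite sets
\begin{align*}
\J_0&=\{\Psi_i(\Lambda^n_k\to\Delta^n)\mid 1\leq i\leq r,\ 1\leq n\leq 3,\ 0\leq k\leq n\},\\
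\I_0&=\J_0\cup\{\Psi_i(\partial\Delta^n\to\Delta^n)\mid 1\leq i\leq r,\ 0\leq n\leq 2\}.
\end{align*}
The class $\W$ satisfies $2$-out-of-$3$ and is closed under retracts. By \cite[Theorem 2.1.19]{Hov}, the sets $\I_0$ and $\J_0$ generate a model structure with weak equivalences $\W$ once we check three inclusions.

First, $\cof(\J_0)\subseteq\W$. Factor $f\in\cof(\J_0)$ as in Step 2. The second factor is sent to a Kan fibration by each $\Phi_i$, so it is in $\inj(\J_0)$. Hence $f$ is a retract of the first factor, which is in $\W$.

Second, $\inj(\I_0)\subseteq\W$. If $f\in\inj(\I_0)$, then each $\Phi_if$ is a map of Kan complexes that lifts against $\partial\Delta^n\to\Delta^n$ for $n\leq2$. It therefore induces an equivalence of fundamental groupoids, and $f\in\W$ by the finite Whitehead property.

Third, $\W\cap\inj(\J_0)\subseteq\inj(\I_0)$. Let $f$ be in the intersection. Then $g=\Phi_if\colon X\to Y$ is a homotopy equivalence of Kan complexes that lifts against horns of dimension at most $3$. Let $n\leq2$, and suppose given an $n$-simplex $y$ of $Y$ with a lift of its boundary. There is an $n$-simplex $x$ of $X$ with the prescribed boundary such that $gx$ is homotopic to $y$ relative to the boundary. That is, there is an $(n+1)$-simplex $z$ of $Y$ with $d_{n+1}z=y$ that agrees with $g(s_nx)$ on $\Lambda^{n+1}_{n+1}$. Lift $z$ to a simplex $z'$ that agrees with $s_nx$ on this horn. Then $d_{n+1}z'$ lifts $y$ and has the same boundary as $x$.

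Finally, every object $Z$ is fibrant, since the $\Phi_iZ$ are Kan complexes. By Step 2, this model structure presents $\C$.
\end{proof}

\begin{rem}
The two conditions in Theorem~\ref{thm:main} play separate roles. Every compactly generated $\infty$-category has a sketch, not necessarily recursive, and Step 3 can be carried out in $\Alg$ instead of $\V$. So a compactly generated $\infty$-category has a model with a finitary presentation by finite sets $\I$ and $\J$ if and only if it has the finite Whitehead property. Recursiveness is what allows the underlying category to be finitely axiomatized as well.
\end{rem}

\section{The recognition problem for finite presentations}\label{sec:rec}

Consider triples $(T,\I,\J)$, where $T$ is a finite limit theory and $\I$ and $\J$ are finite sets of morphisms between finite objects. We call such a triple \emph{valid} if $(\I,\J)$ is a finitary presentation of some model structure on $\Mod(T)$.

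Recall that a set is $\Pi^0_2$ if it is defined by a formula $\forall m\,\exists n\,\theta$ with $\theta$ decidable. If $\Omega_e\subseteq\bN$ denotes the set enumerated by the $e$-th program, then $\{e\mid\Omega_e=\bN\}$ is $\Pi^0_2$-complete \cite[Chapter IV]{Soa}. Following \cite{GMSV}, a model structure is \emph{fibrantly-transferred} along a right adjoint if that functor creates its trivial fibrations, its fibrant objects, and its fibrations and weak equivalences between fibrant objects.

Let $\cP$ be the lattice of subsets of $\{b,c\}$. It has a model structure with generating cofibrations $\emptyset\to\{b\}$ and $\emptyset\to\{c\}$, and generating trivial cofibration $\emptyset\to\{b\}$. The weak equivalences are the inclusions that do not add $c$. This is a product of two model structures on the two-element lattice.

\begin{theorem}\label{thm:rec}
The set of valid triples is $\Pi^0_2$-complete.

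More precisely, there is a sequence of right adjoints $R_e\colon\V\to\cP$, all satisfying the path object hypothesis \textup{(2)} of \cite[Theorem 3.5]{GMSV}, such that the images $\I_e$ and $\J_e$ of the generators of $\cP$ under the left adjoints are computable from $e$, and the following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item\label{ra} $\Omega_e=\bN$.
\item\label{rb} The right-transferred model structure along $R_e$ exists.
\item\label{rc} The fibrantly-transferred model structure along $R_e$ exists.
\item\label{rd} The theory of $\V$, together with $\I_e$ and $\J_e$, is a valid triple.
\end{enumerate}
\end{theorem}

\subsection{A necessary and sufficient criterion}

We first turn \cite[Theorem 2.8]{GMSV} into a criterion that only involves lifting properties. Fix a triple $(T,\I,\J)$, and call the $\J$-injective objects \emph{naive fibrant}. The small object argument for $\J$, run for $\omega$ steps, is a functorial factorization that preserves filtered colimits. It gives a naive fibrant replacement $f\mapsto f^{\mathrm{fib}}$. Applied to $(\id,f)$ for a morphism $f\colon X\to Y$, it also gives
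\[ X\longrightarrow N_f\xrightarrow{(a_f,b_f)}X\times Y. \]
The next definition is suggested by Brown's factorization lemma \cite{Bro}.

\begin{defn}
A \emph{witness} for a morphism $f\colon X\to Y$ between naive fibrant objects consists of $s\colon X\to N$, $a\colon N\to X$ and $b\colon N\to Y$ such that $as=\id$, $bs=f$, and $a,b\in\inj(\I)$.
\end{defn}

\begin{prop}\label{prop:criterion}
The triple $(T,\I,\J)$ is valid if and only if the following conditions hold.
\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} If $f\in\inj(\I)$, then $f\in\inj(\J)$.
\item\label{C2} If $f$ is a morphism between naive fibrant objects, then $a_f\in\inj(\I)$.
\item\label{C3} If $gf$ and $hg$ have witnesses, then $b_f,b_g,b_h,b_{hgf}\in\inj(\I)$.
\item\label{C4} If $f\in\inj(\J)$ has a witness, then $f\in\inj(\I)$.
\item\label{C5} If $f\in\inj(\I)$, then $b_{f^{\mathrm{fib}}}\in\inj(\I)$.
\end{enumerate}
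\end{prop}

\begin{proof}
Suppose that the triple is valid. A morphism with a witness is then a weak equivalence. For $f$ between fibrant objects, $a_f$ is a trivial fibration, and $b_f$ is a fibration which is trivial exactly when $f$ is a weak equivalence. The five conditions follow.

Conversely, assume the conditions, and let $\W_f$ be the class of morphisms that have a witness. It contains the isomorphisms between naive fibrant objects. By \ref{C2}, and \ref{C3} with $g=h=\id$, it consists of the morphisms $u$ between naive fibrant objects such that $b_u\in\inj(\I)$. We check the hypotheses of \cite[Theorem 2.8]{GMSV}.

We have $\cof(\J)\subseteq\cof(\I)$ by \ref{C1}. Every morphism in $\inj(\I)$ has a naive fibrant replacement in $\W_f$ by \ref{C5}. The class $\W_f$ satisfies $2$-out-of-$6$ by \ref{C3}, and $\inj(\J)\cap\W_f\subseteq\inj(\I)$ by \ref{C4}. Next, $\W_f$ is the restriction to naive fibrant objects of the class $\{u\mid b_u\in\inj(\I)\}$. This class is accessible, being the preimage of a small injectivity class under an accessible functor \cite[Remark 2.50, Proposition 4.7]{AR}. Lastly, for $X$ naive fibrant, $a_{\id_X}$ is in $\inj(\I)$ and so has a witness. By $2$-out-of-$3$, $X\to N_{\id_X}$ is in $\W_f$, so $N_{\id_X}$ is a path object. By \cite[Proposition 2.21]{GMSV}, the morphisms of $\cof(\J)$ between naive fibrant objects are then in $\W_f$.

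We obtain a combinatorial model structure with cofibrations $\cof(\I)$, in which $\J$ consists of trivial cofibrations and detects the fibrant objects and the fibrations between them.
\end{proof}

\begin{cor}\label{cor:upper}
The set of valid triples is $\Pi^0_2$.
\end{cor}

\begin{proof}
Proposition~\ref{prop:criterion} is a finite list of statements of the following form: for every diagram $H$ in a class $\mathcal H$, the morphism $\Xi(H)$ lifts against a given finite set, namely $\I$ or $\J$. Here $H$ has a fixed finitely presented shape, which includes the witnesses, and the functor $\Xi$ preserves filtered colimits. The class $\mathcal H$ is defined by finitely many lifting properties of objects and arrows of $H$. Equivalently, it is defined by injectivity with respect to a finite set of morphisms between finite objects of the diagram category.

For a finite diagram $H_0$, let $H_0\to\hat H_0$ be the result of the small object argument for this set. Then $\hat H_0\in\mathcal H$, and every map from $H_0$ to a member of $\mathcal H$ extends to $\hat H_0$. Let $H\in\mathcal H$. Since $\Xi$ preserves filtered colimits, a lifting problem for $\Xi(H)$ factors through $\Xi(H_0)$ for some finite $H_0\to H$, and hence through $\Xi(\hat H_0)$. It therefore suffices to check the statement on the diagrams $\hat H_0$.

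In a model given by r.e.\ generators and relations, the elements have r.e.\ names, on which equality and the relations are r.e. The same then holds for maps from finite objects into it. Consequently, such models are effectively closed under finite products, pushouts of r.e.\ families of cells, and sequential colimits. So $\hat H_0$ and $\Xi(\hat H_0)$ have r.e.\ presentations, uniformly in the triple and in $H_0$, and both the lifting problems for $\Xi(\hat H_0)$ and their solutions can be enumerated. The assertion that every problem for every $H_0$ has a solution is thus $\Pi^0_2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:rec}}

For the lower bound, we use a recursively axiomatized lattice and move it to $\V$. Small lattices are a familiar source of counterexamples for model structures; see \cite{Bar,DZ}.

\begin{proof}[Proof of Theorem~\ref{thm:rec}]
Let $\cP_e$ be the lattice of subsets of $\{b,c,q_0,q_1,\dots\}$ closed under the rules
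\[ q_n\wedge b\Rightarrow c\quad(n\in\bN),\qquad\qquad q_n\Rightarrow c\quad(n\in\Omega_e). \]
It is recursively axiomatized by nullary relation symbols, uniformly in $e$. Intersection with $\{b,c\}$ is right adjoint to the inclusion $\cP\to\cP_e$. Let $L\dashv R$ be given by Theorem~\ref{thm:variety} for $\cP_e$, and let $R_e$ be the composite $\V\to\cP_e\to\cP$. The sets $\I_e$ and $\J_e$ consist of maps from the initial algebra to $L\{b\}$ and $L\{c\}$, so they are computable. Since $R_e$ sends diagonals to identities, the factorization $X=X\to X\times X$ is a path object for every $X$.

Assume \ref{ra}. Then $X\cup\{b\}$ is in $\cP_e$ for every $X\in\cP_e$. So any inclusion $X\subseteq Y$ in $\cP_e$ factors through $X\cup(Y\cap\{b\})$, and this factorization becomes a weak equivalence followed by a fibration in $\cP$. As $R$ lifts factorizations, every morphism of $\V$ has a factorization that $R_e$ sends to a weak equivalence followed by a fibration. By the retract argument, $R_e$ sends $\cof(\J_e)$ to weak equivalences. This is the acyclicity condition for right transfer \cite[Theorem 11.3.2]{Hir}, so \ref{rb} holds. Clearly \ref{rb} implies \ref{rc} and \ref{rd}.

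Assume \ref{rc} or \ref{rd}. We then have a model structure with trivial fibrations $\inj(\I_e)$, in which $\J_e$ detects the fibrant objects and the fibrations between them. The morphism in $\J_e$ is a trivial cofibration; under \ref{rc}, this is because it is a cofibration that lifts against all fibrations between fibrant objects \cite[Lemma E.2.13]{Joy}. Suppose that $n\notin\Omega_e$, so that $\{q_n\}\in\cP_e$, and consider the pushout square
\[
\begin{array}{ccc}
L\emptyset&\longrightarrow&L\{b\}\\[2pt]
\big\downarrow&&\big\downarrow\\[2pt]
L\{q_n\}&\longrightarrow&L\{q_n,b,c\}.
\end{array}
\]
The horizontal maps are trivial cofibrations. Since $L$ is fully faithful, lifting properties against $\I_e$ and $\J_e$ can be checked in $\cP_e$. The left map is in $\inj(\I_e)$, so the right map is a weak equivalence. It is also a fibration between fibrant objects, and hence is in $\inj(\I_e)$. But it does not lift against $L\emptyset\to L\{c\}$. This contradiction proves \ref{ra}.

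The equivalence of \ref{ra} and \ref{rd} shows that validity is $\Pi^0_2$-hard, and Corollary~\ref{cor:upper} completes the proof.
\end{proof}

Taking $\Omega_e$ to be the set of numbers that do not code a proof of a contradiction in ZFC, we obtain the following.

\begin{cor}
One can compute two morphisms between finitely presented algebras of $\V$, one of them designated as anodyne, which present a model structure if and only if ZFC is consistent.
\end{cor}

\section{Applications to classical homotopy theories}\label{sec:app}

We conclude by applying Theorem~\ref{thm:main} to several familiar homotopy theories. We say that an $\infty$-category \emph{has a finite model} if it satisfies the equivalent conditions of that theorem.

\subsection{Spaces and higher categories}

\begin{cor}
For each $n\geq0$, the $\infty$-category of $(\infty,n)$-categories has no finite model. In particular, neither does $\cS$. On the other hand, homotopy $n$-types and weak $n$-categories have finite models.
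\end{cor}

Here a weak $n$-category is an $n$-fold complete Segal space in which the space of $n$-cells with any given boundary is discrete.

\begin{proof}
The classifying space of a compact $(\infty,n)$-category $G$ is a retract of a finite complex. Hence $\Map(G,K(\bZ,N))$ is simply connected for large $N$. Given finitely many compact objects, the non-invertible map $K(\bZ,N)\to\ast$ therefore passes all their tests for large $N$.

The Segal, globularity, completeness and truncation conditions are finite limit conditions that can be listed by an algorithm. So $n$-types and weak $n$-categories have recursive sketches. In both cases there are finitely many compact objects $G$, namely the point or the cells of dimension at most $n$, such that the functors $\Map(G,-)$ are jointly conservative and take $n$-truncated values. For a space $Z$ and $j\geq1$, there is a natural split exact sequence
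\[ 1\to\pi_{j+1}(Z,z)\to\pi_j(Z^{S^1},z)\to\pi_j(Z,z)\to1. \]
By induction, the fundamental groupoids of the spaces $Z^{(S^1)^k}$ for $0\leq k\leq n$ detect equivalences of $n$-truncated spaces. So the tensors $(S^1)^k\otimes G$ for $0\leq k\leq n$ are test objects.
\end{proof}

\subsection{Modules over ring spectra}

To produce recursive sketches for stable theories, we use the following observation.

\begin{rem}\label{rem:spectra}
Let $H$ be a computable simplicial group. Sequential spectra of pointed simplicial sets with an $H$-action have a projective level model structure, which is simplicial, left proper and recursively presented. Its left Bousfield localization at an r.e.\ set of maps between finite cofibrant objects is again recursively presented. Indeed, it suffices to add to $\J$ the pushout-products of their mapping cylinder inclusions with the maps $\partial\Delta^n\to\Delta^n$; see \cite[Propositions 3.3.16 and 4.2.4]{Hir}.

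The stable model structure is such a localization \cite[\S3]{HovSp}, and it presents $\Sigma^\infty_+H$-modules. Desuspensions of finite cofibrant objects, and of maps between them, are computed by shifting indices. So we may further localize at all desuspensions of one such map, and Proposition~\ref{prop:sketch} applies to the result.
\end{rem}

\begin{cor}
If $A$ is a nonzero connective ring spectrum, then the $\infty$-category of $A$-modules has no finite model. This applies to spectra and to the derived $\infty$-category of any nonzero ring. On the other hand, the $\infty$-category of $KU$-modules has a finite model.
\end{cor}

\begin{proof}
If $G$ is a compact $A$-module, then $\Map(G,\Sigma^NA)$ is simply connected for large $N$. So the map $\Sigma^NA\to0$ passes any finite set of tests for large $N$.

By Snaith's theorem, $KU\simeq\Sigma^\infty_+K(\bZ,2)[\beta^{-1}]$ as structured ring spectra; see \cite{Sna} and \cite[Theorem 6.5.1]{Ell}. Apply Remark~\ref{rem:spectra} to the simplicial abelian group $H=K(\bZ,2)$, and to a map between finite cofibrant objects that represents multiplication by $\beta$ on the free module. This shows that $KU$-modules have a recursive sketch. By periodicity, $\pi_0$ and $\pi_1$ detect equivalences, so $KU$ itself is a test object.
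\end{proof}

\subsection{Chromatic homotopy theory}

Fix a prime $p$. For $0\leq m<\infty$, let $\C_m$ be the localizing subcategory of $p$-local spectra generated by the finite $p$-local spectra of type at least $m$, and let $\C_\infty=0$. For $n\geq1$, the Verdier quotient $\C_n/\C_{n+1}$ is the $n$-th finite monochromatic layer, which is equivalent to the $\infty$-category of $T(n)$-local spectra \cite[Theorem 3.3]{Bou}.

\begin{theorem}
Let $0\leq m<n\leq\infty$. The quotient $\C_m/\C_n$ has a finite model if and only if $m\geq1$ and $n<\infty$. In particular, $T(n)$-local spectra have a finite model for every $n\geq1$.
\end{theorem}

\begin{proof}
Suppose that $m=0$. Rational spectra are local for the quotient by $\C_n$, and the compact objects of the quotient are retracts of images of finite $p$-local spectra. Hence $\Sigma^NH\mathbb Q\to0$ passes any finite set of tests for large $N$. Suppose next that $n=\infty$. The spectrum $H\mathbb F_p$ lies in $\C_m$, being a retract of a shift of its smash product with a finite spectrum of type $m$. The same argument then applies to $\Sigma^NH\mathbb F_p\to0$.

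Now let $1\leq m<n<\infty$, and choose a finite $p$-torsion spectrum $F_m$ of type $m$. By the periodicity theorem of Hopkins--Smith \cite{HS}, there are cofiber sequences
\[ \Sigma^{d_i}F_i\xrightarrow{v_i}F_i\to F_{i+1}\qquad(m\leq i<n), \]
with $d_i>0$ and $F_{i+1}$ of type $i+1$. By their thick subcategory theorem, $\C_m/\C_n$ is generated under colimits by the desuspensions of $F_m$, inside the localization of spectra that kills all desuspensions of $F_n$. It has a recursive sketch by Remark~\ref{rem:spectra} and Proposition~\ref{prop:sketch}.

We claim that the objects $\Sigma^jF_i$, for $m\leq i<n$ and $0\leq j<d_i$, are test objects. Let $X$ be the fiber of a morphism that passes these tests. Then $[\Sigma^jF_i,X]=0$ in this range. We show by descending induction on $i$ that $[\Sigma^jF_i,X]=0$ for all $j\in\bZ$. This holds for $i=n$, since $F_n$ vanishes in the quotient. If it holds for $i+1$, then $v_i$ induces bijections $[\Sigma^jF_i,X]\cong[\Sigma^{j+d_i}F_i,X]$ for all $j$. These groups vanish for $d_i$ consecutive values of $j$, and so they all vanish. The case $i=m$ gives $X=0$, as required.
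\end{proof}

\end{document}
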